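\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tw}[1]{{}_J\mathcal{O}(#1)_J}

\numberwithin{equation}{section}

\begin{document}

\title{Twisting of nilpotent algebraic groups, revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{unipotent algebraic groups; Hopf $2$-cocycles; cotriangular Hopf algebras; Weyl algebras; differential operators}

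\begin{abstract}
We give a short proof of the main results of Gelaki \cite{G2} on the twist $\tw{G}$ of a connected nilpotent algebraic group $G$ over $\C$. Namely, $\tw{G}$ is an affine Noetherian domain of Gelfand--Kirillov dimension $\dim(G)$; it is isomorphic to $U(\g)$ when $G$ is unipotent and $J$ is minimal; and for unipotent $G$ its finite dimensional irreducible representations form the stabilizer of the pair $(H,\omega)$ classifying $J$. The second statement comes from identifying a multiplication algebra with the algebra of differential operators on $G$. The third comes from an explicit pair $p,q$ with $[p,q]=1$ on each double coset $HgH$ outside the normalizer of $H$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be an affine algebraic group over $\C$, with Hopf algebra of regular functions $\cO(G)$. A Hopf $2$-cocycle $J$ for $G$ deforms the product of $\cO(G)$ and leaves the coproduct alone. The outcome is a cotriangular Hopf algebra $\tw{G}$, usually noncommutative, whose isomorphism class depends only on the gauge class of $J$.

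For unipotent $G$, the gauge classes were determined by Etingof and Gelaki \cite{EG}, and by another method in \cite{G1}. Each is represented by a cocycle for a closed subgroup $H$, the \emph{support}, and is described by a symplectic $2$-cocycle $\omega$ on $\h:=\mathrm{Lie}(H)$. Set
$$\Gamma:=\{g\in N_G(H)\mid \omega^g=\omega\},\qquad \omega^g(x,y):=\omega(\Ad(g)x,\Ad(g)y).$$
Starting from this classification, Gelaki \cite{G2} studied the algebra $\tw{G}$. His main results \cite[Theorems 3.4, 4.6, 5.1, 5.2, 7.2(5)]{G2} are collected in the following theorem.

\begin{theorem}\label{main}
Let $J$ be a Hopf $2$-cocycle for a connected nilpotent algebraic group $G$.
\begin{enumerate}
\item $\tw{G}$ is an affine Noetherian domain of Gelfand--Kirillov dimension $\dim(G)$.
\end{enumerate}
Assume further that $G$ is unipotent, and represent $J$ on its support $H$.
\begin{enumerate}\setcounter{enumi}{1}
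\item $\tw{H}\cong U(\h)$ as algebras.
\item The defining ideal of a double coset $Z=HgH$ is an ideal of $\tw{G}$. If $g\notin N_G(H)$, then the quotient $\tw{Z}$ contains a Weyl subalgebra.
\item Each irreducible representation of $\tw{G}$ factors through exactly one $\tw{Z}$.
\item The finite dimensional irreducible representations of $\tw{G}$ have dimension $1$, and form a group isomorphic to $\Gamma$. The algebra $\tw{Z}$ has such a representation if and only if $Z$ meets $\Gamma$, if and only if $\tw{Z}\cong U(\h)$.
\end{enumerate}
\end{theorem}

We work with a standard representative $J_\omega$ of the gauge class. For it, the isomorphism in (2) is given by the $R$-form, the characters in (5) are the evaluations at the points of $\Gamma$, and $\Gamma$ is the group $N_G(H,J)$ of \cite{G2}. These refinements do not hold for every representative (Example \ref{gauge}).

The closest later work is that of Brown and Gelaki \cite{BG}, which extends and partly corrects \cite{G2}. There the proof of (2) takes about nine pages \cite[Section 4]{BG}, and the group in (5) is described in \cite[Theorem 1.6]{BG}. In \cite{G2}, (3) is proved by induction on $\dim(G)$ through central extensions, with several cases. For such $g$ in general, \cite[Theorem 1.5]{BG} asserts the weaker fact that there are no finite dimensional modules.

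Our goal is a direct proof of Theorem \ref{main}, with no analysis of central extensions. We use no result of \cite{G2} or \cite{BG}. Apart from textbook facts, the only input is the classification of cocycles (Theorem \ref{class}), which concerns one-sided twists and on which both of those papers also rest.

Two further assertions of \cite{G2} are not part of Theorem \ref{main}. The isomorphism $\tw{gH}\cong U^{\omega^g-\omega}(\h)$ for $g\in N_G(H)$ \cite[Theorem 4.5]{G2} is a step towards (5) there. We bypass it, and do not prove it unless $gH$ meets $\Gamma$. Also, the introduction of \cite{G2} asserts that $\tw{Z}$ contains a Weyl subalgebra whenever $Z$ misses $\Gamma$. Example \ref{noweyl} shows that this can fail when $Z\subset N_G(H)$.

The paper is arranged as follows. In Section \ref{prelim} we fix notation and construct $J_\omega$.

In Section \ref{algstr} we deduce (1) from a weight filtration. We then prove (2) by showing that the left and right multiplications of $\cO(H)_J$ generate all differential operators on $H$, and that $\tw{H}$ is the invariant part of the algebra they generate.

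In Section \ref{quot} we prove (3) by writing down two functions on $Z$ whose commutator is $1$.

In Section \ref{reps} we prove (4) and (5).

Finally, Section \ref{examples} contains the two examples just mentioned. It plays no role in the proof.

\section{Preliminaries}\label{prelim}

\subsection{Hopf $2$-cocycles}
Linear forms on $\cO(G)$ and $\cO(G)^{\ot2}$ are multiplied by convolution, and we regard $G$ and $U(\g)$ as subsets of $\cO(G)^*$. For $u\in\cO(G)^*$, set
$$\Delta(u)(a,b):=u(ab),\qquad \rho_u(a):=\sum a_1u(a_2).$$
Let $G$ act on $\cO(G)$ by $\lambda_g(a)(x):=a(g^{-1}x)$. Then $u\mapsto\rho_u$ is an algebra isomorphism $\cO(G)^*\to\End_G(\cO(G))$, which takes $U(\g)$ onto the left invariant differential operators.

A Hopf $2$-cocycle for $G$ is an invertible $J\in(\cO(G)^{\ot2})^*$ for which
\begin{equation}\label{one}
a\star b:=\sum a_1b_1J(a_2,b_2)
\end{equation}
is an associative product with unit $1$. This algebra is denoted by $\cO(G)_J$. It is a $G$-algebra, i.e., the $\lambda_g$ are automorphisms. The Hopf algebra $\tw{G}$ is the coalgebra $\cO(G)$ with the product
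\begin{equation}\label{two}
a\cdot b:=\sum J^{-1}(a_1,b_1)\,a_2b_2\,J(a_3,b_3).
\end{equation}
A cocycle for a closed subgroup is viewed as a cocycle for $G$ by restricting functions.

\begin{lemma}\label{formal}
Let $J,K$ be Hopf $2$-cocycles for $G$, and let $u\in\cO(G)^*$ satisfy $u(1)=1$.
\begin{enumerate}
\item $\rho_u:\cO(G)_J\to\cO(G)_K$ is an algebra map if and only if $\Delta(u)J=K(u\ot u)$.
\item $u$ is a character of $\tw{G}$ if and only if $\Delta(u)J=J(u\ot u)$.
\item If $u$ is invertible and the condition in (1) holds, then $a\mapsto\sum u(a_1)a_2u^{-1}(a_3)$ is a Hopf algebra isomorphism ${}_K\cO(G)_K\to\tw{G}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\rho_u(a\star_Jb)$ and $\rho_u(a)\star_K\rho_u(b)$ have the form $\sum a_1b_1X(a_2,b_2)$, with $X=\Delta(u)J$ and $X=K(u\ot u)$ respectively. Evaluation at $1$ recovers $X$, which gives (1). Part (2) holds because $u(a\cdot b)=(J^{-1}\Delta(u)J)(a,b)$. For (3), substitute $K=\Delta(u)J(u\ot u)^{-1}$ in (\ref{two}).
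\end{proof}

In the situation of (3), $J$ and $K$ are called \emph{gauge equivalent}.

\subsection{Cotriangular structure}
The $R$-form of $\tw{G}$ is $R:=J_{21}^{-1}J$. One of the axioms of an $R$-form says that
$$R_+:\tw{G}\to\cO(G)^*,\qquad R_+(a):=R(a,-),$$
is an algebra homomorphism. Since $J=J_{21}R$ and $\cO(G)$ is commutative, we have
\begin{equation}\label{braid}
a\star b=\sum (b_1\star a_1)\,R(a_2,b_2).
\end{equation}

\subsection{Unipotent algebraic groups}\label{unip}
Let $G$ be unipotent. We use the following standard facts. A nonzero rational $G$-module has a nonzero fixed vector. Orbits of $G$ on affine varieties are closed (Kostant--Rosenlicht). Closed subgroups of $G$ are connected, and each proper one is killed by a nonzero homomorphism $G\to\mathbb{G}_a$. For a closed subgroup $H$, there is a morphism $G\to H$ commuting with right translations by $H$, because $G\cong G/H\times H$ as $H$-varieties.

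A central series gives coordinates $y_1,\dots,y_m$ on $G$ such that each $A_i:=\C[y_1,\dots,y_i]$ is a Hopf subalgebra, and
\begin{equation}\label{tri}
\Delta^{(2)}(y_i)\in 1\ot y_i\ot1+\cO(G)\ot A_{i-1}\ot\cO(G),
\end{equation}
where $\Delta^{(2)}:=(\Delta\ot\id)\Delta$. Give $y_1,y_2,\dots$ positive integer weights in turn, making $y_i$ heavier than all the monomials of $A_{i-1}$ occurring in the middle factor of (\ref{tri}). Let $F_n$ be the span of the monomials of weight $\le n$. Then
\begin{equation}\label{filt}
\Delta^{(2)}(a)\in1\ot a\ot1+\cO(G)\ot F_{n-1}\ot\cO(G),\qquad a\in F_n.
\end{equation}
In particular, if $u(1)=1$ then $\rho_u-\id$ lowers the filtration, so $u$ is invertible.

\subsection{The standard cocycle}\label{standard}
Let $H$ be unipotent, and let $\omega$ be a $2$-cocycle on $\h$. Let $\widehat\h=\h\oplus\C c$ be the corresponding central extension, and set $U^\omega(\h):=U(\widehat\h)/(c-1)$. The adjoint action of $H$ on $\widehat\h$ makes $U^\omega(\h)$ an $H$-algebra.

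\begin{theorem}[{\cite[Theorems 3.1, 4.7, 5.1]{G1}}]\label{class}
Every Hopf $2$-cocycle for a unipotent group $G$ is gauge equivalent to a Hopf $2$-cocycle $J$ for a closed subgroup $H$, its support, such that $\cO(H)_J\cong U^\omega(\h)$ as $H$-algebras for some nondegenerate $2$-cocycle $\omega$ on $\h$.
\end{theorem}

The following construction is Drinfeld's \cite{D} (see also \cite{Sc}). For unipotent groups it needs no formal parameter. Let $\omega$ be nondegenerate, and identify $\h^*$ with the $H$-stable hyperplane $c=1$ in $\widehat\h^*$. The stabilizer of $0\in\h^*$ has Lie algebra $\ker(\omega)=0$, so it is trivial. The orbit of $0$ is therefore open as well as closed, and
$$\mu:H\to\h^*,\qquad h\mapsto h\cdot0,$$
is an isomorphism of varieties. Symmetrization $S(\widehat\h)\to U(\widehat\h)$ commutes with $H$ and with multiplication by $c$. So we obtain isomorphisms of $H$-modules
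\begin{equation}\label{ident}
U^\omega(\h)\cong S(\widehat\h)/(c-1)=S(\h)=\cO(\h^*)\xrightarrow{\ \mu^*\ }\cO(H).
\end{equation}
Transport the product of $U^\omega(\h)$ to a product $\star$ on $\cO(H)$. Being left invariant, it has the form (\ref{one}) with $J_\omega(a,b):=(a\star b)(1)$. This form is invertible by \ref{unip}, applied to $H\times H$, so it is a Hopf $2$-cocycle.

For $x\in\h$, let $w_x\in\cO(H)$ be the image of $x$, so that $w_x(h)=\mu(h)(x)$. The $w_x$ generate $\cO(H)_{J_\omega}$, and
\begin{equation}\label{rel}
[w_x,w_y]_\star=w_{[x,y]}+\omega(x,y),\qquad [w_x,a]_\star=\tfrac{d}{dt}\big|_{t=0}\lambda_{\exp(tx)}(a).
\end{equation}
Thus central elements are $H$-invariant, and ideals are $H$-stable. Since $\cO(H)^H=\C$, the algebra $\cO(H)_{J_\omega}$ is simple with center $\C$. Also, the construction is natural in $(\h,\omega)$, so for $H\subset G$ and $g\in N_G(H)$,
\begin{equation}\label{nat}
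(g\ot g)^{-1}J_\omega\,(g\ot g)=J_{\omega^g}.
\end{equation}

By Lemma \ref{formal}(1), the cocycle $J$ of Theorem \ref{class} is gauge equivalent to $J_\omega$ through an element of $\cO(H)^*$. The resulting isomorphism of Lemma \ref{formal}(3) preserves the defining ideal of every double coset of $H$. Hence it suffices to prove parts (2)--(5) of Theorem \ref{main} for $J=J_\omega$.

\section{The algebra structure of $\tw{G}$}\label{algstr}

\subsection{Ring theoretic properties}
Here $G=T\times U$ is connected nilpotent, with $T$ a torus and $U$ unipotent, and $J$ is arbitrary. Let $y_i$ and $F_n$ be as in \ref{unip} for $U$. The argument is the usual passage to the associated graded algebra; compare \cite[Theorem 1.1(3)]{BG}.

\begin{theorem}\label{ring}
$\tw{G}$ is an affine Noetherian domain of Gelfand--Kirillov dimension $\dim(G)$.
\end{theorem}

\begin{proof}
Characters $\chi,\psi$ of $T$ are grouplike, so $J^{-1}(\chi,\psi)J(\chi,\psi)=1$. Hence by (\ref{two}) and (\ref{filt}),
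\begin{equation}\label{lead}
(\chi a)\cdot(\psi b)\in\chi\psi\,(ab+F_{n+k-1}),\qquad a\in F_n,\ b\in F_k.
\end{equation}
So the spaces $\cO(T)F_n$ filter $\tw{G}$, and the associated graded algebra is the commutative Noetherian domain $\cO(T)[y_1,\dots,y_m]$. It follows that $\tw{G}$ is a Noetherian domain, with a basis consisting of the twisted products $\chi\cdot y_1^{k_1}\cdots y_m^{k_m}$.

Choose a basis $\chi_j$ of the character group $X(T)$, with word length $|\chi|$. Let $V$ be the span of $1$, the $\chi_j^{\pm1}$ and the $y_i$. The twisted power $V^n$ contains the basis elements with $|\chi|+\sum k_i\le n$. By (\ref{lead}), it lies in $\sum_{|\chi|\le n}\chi F_{dn}$, where $d$ bounds the weights of the $y_i$. So $V$ generates $\tw{G}$, and $\dim(V^n)$ grows like $n^{\dim(G)}$.
\end{proof}

\begin{remark}
By (\ref{lead}), $\tw{G}=\bigoplus_\chi\chi\,\cO(U)$ is a grading by $X(T)$, and $\chi\cdot\psi=\chi\psi$. This is the smash product decomposition $\tw{U}\rtimes\C[X(T)]$ of \cite[Theorem 7.2(3)]{G2}.
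\end{remark}

\subsection{The minimal case}
From now on $G$ is unipotent and $J=J_\omega$ has support $H$. Set $W:=\cO(H)_J$, and for $a\in W$ define
$$L_a(b):=a\star b,\qquad M_a(b):=b\star a.$$
Let $E\subset\End(W)$ be the algebra spanned by the operators $M_bL_a$. The group $H$ acts on $E$ by conjugation. We will use the linear endomorphisms
$$\kappa(b\ot a):=\sum(a_1\star b)\ot a_2,\qquad \kappa'(b\ot a):=\sum(a_2\star b)\ot a_1$$
of $W\ot\cO(H)$. Both are bijective, since by (\ref{filt}), $\kappa-\id$ and $\kappa'-\id$ lower the filtration of the second factor.

The first lemma is a form of the description of $\tw{H}$ by invariants in \cite[Remark 3.6]{G2}. Its ingredients, the Galois map $\kappa$ and (\ref{braid}), are familiar from Hopf--Galois theory, and are also combined in \cite[Section 2]{G3}.

\begin{lemma}\label{inv}
The map $a\mapsto T_a:=\rho_{R_+(a)}$ is a bijection of $\cO(H)$ onto $E^H$.
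\end{lemma}

\begin{proof}
Equation (\ref{braid}) says that $L_a=\sum M_{a_1}T_{a_2}$. So if we set $\Theta(b\ot a):=M_bT_a$, then
$$\Theta\kappa(b\ot a)=\sum M_{a_1\star b}T_{a_2}=M_bL_a.$$
Since $W$ is central simple, $W^{\rm op}\ot W$ is simple, so $b\ot a\mapsto M_bL_a$ is a bijection onto $E$. Hence so is $\Theta$. Each $T_a$ commutes with $H$, so $\Theta$ is equivariant when $H$ acts on the first factor only. Now take invariants, and use $W^H=\C$.
\end{proof}

\begin{lemma}\label{diff}
$E$ is the algebra of all differential operators on $H$.
\end{lemma}

\begin{proof}
Identify $W$ with $S(\h)=\cO(\h^*)$ by (\ref{ident}), and $\widehat\h$ with $\h\oplus\C1\subset W$. Symmetrization takes $z^n$ to $z^{\star n}$ for $z\in\widehat\h$, so the series $e^z$ is the same for the commutative product and for $\star$. Identities involving $e^y$, $y\in\h$, are to be read degree by degree in $y$. They determine operators on $W$, because the powers $y^n$ span $S(\h)$.

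For a polynomial $f$ on $\h$, let $f(\partial)$ be the differential operator on $\h^*$ with constant coefficients such that $f(\partial)e^y=f(y)e^y$. For $x\in\widehat\h$, let $m_x$ be commutative multiplication by $x$. The differential operators on $H\cong\h^*$ are generated by the $f(\partial)$ and the $m_x$.

For $a\in W$, we have
$$a\star e^y=e^y\star\lambda_{\exp(-y)}(a)=\sum a_1(\exp y)\;e^y\star a_2.$$
In other words, $L_a=\sum M_{a_2}\tilde a_1(\partial)$, where $\tilde a:=a\circ\exp$. Therefore $M_bL_a=\sum M_{a_2\star b}\,\tilde a_1(\partial)$. Since $\kappa'$ is bijective, $E$ is spanned by the operators $M_bf(\partial)$. Thus $E$ is generated by the $f(\partial)$ and the $M_x$, $x\in\widehat\h$.

Next, the formula for the derivative of the exponential gives
$$m_xe^y=\tfrac{d}{dt}\big|_{t=0}e^{y+tx}=e^y\star\beta(\ad y)x,\qquad\beta(s):=\frac{1-e^{-s}}{s},$$
where $\ad y$ acts on $\widehat\h$. Let $(\beta_{ij}(y))$ be the matrix of $\beta(\ad y)$ in a basis $(x_i)$ of $\widehat\h$. Then
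$$m_{x_j}=\sum_iM_{x_i}\,\beta_{ij}(\partial).$$
As $\widehat\h$ is nilpotent, this matrix is polynomial in $y$ and unipotent, so it has a polynomial inverse. Hence, together with the $f(\partial)$, the $M_x$ and the $m_x$ generate the same algebra.
\end{proof}

\begin{theorem}\label{minimal}
$R_+$ is an algebra isomorphism of $\tw{H}$ onto $U(\h)$.
\end{theorem}

\begin{proof}
By Lemma \ref{diff}, $E^H$ consists of the left invariant differential operators, i.e., of the $\rho_u$ with $u\in U(\h)$. Now apply Lemma \ref{inv}.
\end{proof}

\section{The quotient algebras $\tw{Z}$}\label{quot}

Retain the notation of Section \ref{algstr}. Write $a\mapsto\sum a_{(-1)}\ot a_{(0)}\ot a_{(1)}$ for the pullback along the multiplication $H\times G\times H\to G$. Since $J$ is a cocycle for $H$, (\ref{two}) becomes
\begin{equation}\label{bi}
a\cdot b=\sum J^{-1}(a_{(-1)},b_{(-1)})\,a_{(0)}b_{(0)}\,J(a_{(1)},b_{(1)}).
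\end{equation}
Call an ideal of $\cO(G)$ \emph{stable} if it is preserved by left and right translations by $H$. The next lemma is immediate from (\ref{bi}).

\begin{lemma}\label{stable}
A stable ideal $I$ is a two sided ideal of $\tw{G}$, and the product in the quotient is given by (\ref{bi}). If $f\in\cO(G)/I$ is fixed by $H\times H$, then $f\cdot b=fb=b\cdot f$ for every $b\in\cO(G)/I$. \qed
\end{lemma}

A double coset $Z=HgH$ is closed by \ref{unip}, and its defining ideal $\cI(Z)$ is stable. Set $\tw{Z}:=\tw{G}/\cI(Z)$.

\begin{theorem}\label{weyl}
If $g\notin N_G(H)$, then there are $p,q\in\tw{Z}$ with $[p,q]=1$. Thus $\tw{Z}$ contains a Weyl subalgebra.
\end{theorem}

\begin{proof}
The subgroup $H\cap g^{-1}Hg$ of $H$ is proper, so it is killed by a nonzero homomorphism $\chi:H\to\mathbb{G}_a$. The function $(h,h')\mapsto\chi(h')$ is then constant on the fibers of the orbit map $H\times H\to Z$, $(h,h')\mapsto hgh'$. So it descends to a regular function
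$$p(hgh'):=\chi(h').$$
We have $p(hzh')=p(z)+\chi(h')$ for all $z\in Z$. Set $\xi:=J(\chi,-)-J(-,\chi)\in\cO(H)^*$, and let $\rho_\xi$ act on $\cO(Z)$ through right translations by $H$. By (\ref{bi}) and (\ref{one}) respectively,
$$[p,f]=\rho_\xi(f)\quad(f\in\cO(Z)),\qquad[\chi,a]_\star=\rho_\xi(a)\quad(a\in\cO(H)).$$
Choose $x\in\h$ with $\chi(\exp x)=1$. Then $\lambda_{\exp(tx)}(\chi)=\chi-t$, so (\ref{rel}) gives $\rho_\xi(w_x)=[\chi,w_x]_\star=1$.

Finally, let $\pi:Z\to H$ be the restriction of a morphism $G\to H$ commuting with right translations by $H$, and set $q:=w_x\circ\pi$. Then
$$[p,q]=\rho_\xi(w_x\circ\pi)=\rho_\xi(w_x)\circ\pi=1.$$
The first Weyl algebra is simple, so $p$ and $q$ generate a copy of it.
\end{proof}

\section{Representations of $\tw{G}$}\label{reps}

Retain the notation of Section \ref{quot}. Our first proof is a shortened form of the descent through central characters in \cite[Theorem 5.1]{G2}.

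\begin{theorem}\label{strata}
Each irreducible $\tw{G}$-module $V$ is annihilated by $\cI(Z)$ for exactly one double coset $Z$.
\end{theorem}

\begin{proof}
Let $I$ be the sum of all stable ideals that annihilate $V$. It is proper, so it vanishes at some point $g$, and hence on $Z:=HgH$. Suppose that $I\ne\cI(Z)$, and pick $f\in\cI(Z)\setminus I$ that is fixed by $H\times H$ modulo $I$. By Lemma \ref{stable}, $f$ is central modulo $I$. As $V$ has at most countable dimension, Dixmier's version of Schur's lemma shows that $f$ acts by a scalar $s$. By Lemma \ref{stable} again, the stable ideal $I+(f-s)\cO(G)$ annihilates $V$, so $f-s\in I$. Evaluating at $g$ gives $s=0$, so $f\in I$, a contradiction.

Distinct double cosets are closed and disjoint, so their ideals are comaximal. This gives uniqueness.
\end{proof}

\begin{lemma}\label{lie}
Every nonzero finite dimensional $\tw{G}$-module $V$ has a $1$-dimensional submodule.
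\end{lemma}

\begin{proof}
We follow the proof of Lie's theorem. Each $A_i$ is a subalgebra of $\tw{G}$, and by (\ref{lead}) it is generated by $A_{i-1}$ and $y_i$. For $a\in A_{i-1}$, both $y_i\cdot a$ and $a\cdot y_i$ lie in $y_ia+A_{i-1}$, by (\ref{tri}). So $[y_i,A_{i-1}]\subset A_{i-1}$. By Lie's invariance lemma, $y_i$ preserves every common eigenspace of $A_{i-1}$ in $V$. Thus if $A_{i-1}$ has a common eigenvector, so does $A_i$.
\end{proof}

It remains to find the characters. As is usual for Galois objects \cite{S}, we view them as isomorphisms between one-sided twists.

\begin{theorem}\label{chars}
The finite dimensional irreducible representations of $\tw{G}$ are the evaluations at the points of $\Gamma$.
\end{theorem}

\begin{proof}
Every $g\in\Gamma$ is a character, by (\ref{nat}) and Lemma \ref{formal}(2). By Lemma \ref{lie}, we need only show that every character $u$ arises in this way.

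By Theorems \ref{strata} and \ref{weyl}, $u$ vanishes on $\cI(gH)$ for some $g\in N_G(H)$. So $u=gv$, where $v\in\cO(H)^*$ and $v(1)=1$. By (\ref{nat}), the equation $\Delta(u)J=J(u\ot u)$ becomes $\Delta(v)J_\omega=J_{\omega^g}(v\ot v)$. Hence
$$\rho_v:\cO(H)_{J_\omega}\to\cO(H)_{J_{\omega^g}}$$
is an isomorphism of $H$-algebras. Let $w'_x$ and $\mu'$ be attached to $\omega^g$ as in \ref{standard}. By (\ref{rel}), $\rho_v(w_x)$ and $w'_x$ induce the same inner derivation, so they differ by a scalar. Evaluating at $1$, we get
\begin{equation}\label{shift}
\rho_v(w_x)=w'_x+v(w_x),\qquad x\in\h.
\end{equation}

We are free to replace $(g,v)$ by $(gh,h^{-1}v)$, for $h\in H$. Evaluating (\ref{shift}) at $h^{-1}$ gives
$$(h^{-1}v)(w_x)=\mu'(h^{-1})(x)+v(w_x).$$
Since $\mu':H\to\h^*$ is surjective, we may therefore assume that $v(w_x)=0$ for all $x$. For this choice of $(g,v)$, (\ref{shift}) reads $\rho_v(w_x)=w'_x$, and the first relation in (\ref{rel}) yields $\omega^g=\omega$. So $g\in\Gamma$ and $w'_x=w_x$. Thus $\rho_v$ fixes the generators, so $\rho_v=\id$ and $u=g$.
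\end{proof}

The tensor product of characters is their convolution, i.e., the product in $\Gamma$. Also, by Lemma \ref{formal}(2), Theorem \ref{chars} shows that $\Gamma$ is the group of all $g\in G$ such that $g\ot g$ commutes with $J$. So $\Gamma=N_G(H,J)$ in the notation of \cite{G2}.

\begin{corollary}\label{equiv}
For a double coset $Z$, the following are equivalent:
\begin{enumerate}
\item $\tw{Z}$ has a nonzero finite dimensional module.
\item $Z$ meets $\Gamma$.
\item $\tw{Z}\cong U(\h)$ as algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Theorem \ref{chars}. Let $g\in Z\cap\Gamma$, so that $Z=Hg$. Since $g$ is a character of the Hopf algebra $\tw{G}$, the right translation $\rho_g$ is an algebra automorphism of $\tw{G}$. It takes $\cI(Z)$ onto $\cI(H)$, so (3) follows from Theorem \ref{minimal}.
\end{proof}

This completes the proof of Theorem \ref{main}.

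\section{Examples}\label{examples}

\begin{example}\label{gauge}
(The role of the representative.) Let $\h$ have basis $a,b,z,d$, with $[a,b]=z$ and $z,d$ central, and let $\omega=a^*\wedge z^*+b^*\wedge d^*$. Take $G=H$, and note that $\exp(b)\in\Gamma$. Set $u:=\exp(e^a-1)\in\cO(H)^*$, and
$$K:=\Delta(u)J_\omega(u\ot u)^{-1}.$$
Then $K$ is a minimal Hopf $2$-cocycle for $H$, and its $R$-form is the conjugate of that of $J_\omega$ by $u\ot u$. So for $K$, the image of $R_+$ is $uU(\h)u^{-1}$, and the group of characters is $u\Gamma u^{-1}$. But $ubu^{-1}=b+e^az$ is not in $U(\h)$, and its exponential is not a point of $H$. Thus the forms of Theorems \ref{minimal} and \ref{chars} stated in \cite{G2,BG} should be read for a suitable representative of the gauge class.
\end{example}

\begin{example}\label{noweyl}
(Theorem \ref{weyl} does not extend to all $Z$ that miss $\Gamma$.) Let $\n$ be the free $2$-step nilpotent Lie algebra on $e_1,\dots,e_4$, modulo $[e_1,e_2]+[e_3,e_4]=0$. Let $\sigma:=e_1^*\wedge e_2^*+e_3^*\wedge e_4^*$, extended by zero on $[\n,\n]$. The relation shows that this cocycle is not a coboundary. The algebra $C:=U^\sigma(\n)$ is generated by the $e_i$, whose commutators $\Omega_{ij}$ are central and subject to $\Omega_{12}+\Omega_{34}=2$.

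We first show that $C$ has no Weyl subalgebra. Let $X$ be the variety of skew forms $\Omega$ of rank $2$ on $\C^4$ with $\Omega_{12}+\Omega_{34}=2$. It is the complement of a smooth hyperplane section in the Grassmannian $\mathrm{Gr}(2,4)$. The algebra $C$ maps to the sections of the bundle of Weyl algebras of the symplectic bundle $\mathcal{E}:=\C^4/\ker(\Omega)$ on $X$.

Suppose that $[P,Q]=1$ in $C$. For a large prime $\ell$, specialize the coefficients of $P,Q$ to the Witt ring of $k:=\overline{\mathbb{F}}_\ell$. Over $X_k$, the center of the bundle of Weyl algebras is the symmetric algebra of the Frobenius pullback $\mathrm{Fr}^*\mathcal{E}$. An endomorphism of the Weyl algebra over $k$ that lifts to characteristic zero preserves the center and its standard Poisson bracket (\cite{T}, \cite[Section 4]{BK}). So in each fiber, $P^\ell$ and $Q^\ell$ are central and have Jacobian $1$. Their linear parts then trivialize $\mathrm{Fr}^*\mathcal{E}$, whence $\ell^2c_2(\mathcal{E})=0$. However, the Chow group $CH^2(X_k)$ is the quotient of the free group on the two Schubert classes of codimension $2$ by their sum, and $c_2(\mathcal{E})$ is one of these classes. So $c_2(\mathcal{E})$ has infinite order, a contradiction.

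Now let $\h:=\n\ltimes\n^*$, and let $\delta$ be the grading derivation of $\n$. Define a symplectic $2$-cocycle $\omega$ and a derivation $D$ of $\h$ by
$$\omega(x+\xi,y+\eta):=\eta(\delta x)-\xi(\delta y),\qquad D(x+\xi):=\tfrac12\sigma(-,x)\in\n^*.$$
Let $G:=H\rtimes\exp(\C D)$, $J:=J_\omega$ and $g:=\exp(D)$. Then $\omega^g=\omega+\sigma$. Since $H$ acts trivially on $H^2(\h,\C)$, the double coset $Z=gH$ misses $\Gamma$.

Let $N:=\exp(\n)$, and let $\tau\in\{0,\sigma\}$. As in \ref{standard}, the subalgebra $S(\n^*)$ of $U^{\omega+\tau}(\h)$ is $N$-equivariantly isomorphic to $\cO(N)$. So $U^{\omega+\tau}(\h)$ is the smash product $\cO(N)\#U^\tau(\n)$ for left translations, an algebra of twisted differential operators on $N$. Passing to the left invariant vector fields of the central extension of $N$, we can also present it by $\cO(N)$ and $N$-invariant elements $\partial_x$, $x\in\n$, with
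$$[\partial_x,f]=\rho_x(f),\qquad[\partial_x,\partial_y]=\partial_{[x,y]}-\tau(x,y).$$
Hence $f\mapsto f\ot1$ and $\partial_x\mapsto\partial_x\ot1+1\ot x$ define an algebra map
$$\phi:\cO(H)_{J_\omega}\to\cO(H)_{J_{\omega^g}}\ot C.$$
Let $H$ act trivially on $C$. Then $\phi$ commutes with $N$, and also with $\n^*$, which acts by commutators with elements of $\cO(N)$. So $\phi(a)=\sum a_1\ot v(a_2)$ for a linear map $v:\cO(H)\to C$. The computations in Lemma \ref{formal}(1),(2), now with values in $C$, show that $gv$ is an algebra map $\tw{Z}\to C$. Therefore $\tw{Z}$ has no Weyl subalgebra.
\end{example}

\begin{thebibliography}{BG}

\bibitem[BK]{BK} A. Belov-Kanel and M. Kontsevich, \emph{The Jacobian conjecture is stably equivalent to the Dixmier conjecture}, Mosc. Math. J. \textbf{7} (2007); arXiv:math/0512171.

\bibitem[BG]{BG} K. A. Brown and S. Gelaki, \emph{Twisted unipotent groups}, arXiv:2407.07005.

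\bibitem[D]{D} V. G. Drinfeld, \emph{On constant quasiclassical solutions of the Yang--Baxter quantum equation}, Soviet Math. Dokl. \textbf{28} (1983), 667--671.

\bibitem[EG]{EG} P. Etingof and S. Gelaki, \emph{Quasisymmetric and unipotent tensor categories}, Math. Res. Lett. \textbf{15} (2008), 857--866.

\bibitem[G1]{G1} S. Gelaki, \emph{Twisting of affine algebraic groups, I}, Int. Math. Res. Not. (2015); arXiv:1406.2987.

\bibitem[G2]{G2} S. Gelaki, \emph{Twisting of affine algebraic groups, II}, arXiv:2009.07760.

\bibitem[G3]{G3} S. Gelaki, \emph{Twisting of affine algebraic groups, III}, arXiv:2610.29948.

\bibitem[S]{S} P. Schauenburg, \emph{Hopf bi-Galois extensions}, Comm. Algebra \textbf{24} (1996), 3797--3825.

\bibitem[Sc]{Sc} J. Schnitzer, \emph{Characteristic (Fedosov-)class of a twist constructed by Drinfel'd}, arXiv:1903.06416.

\bibitem[T]{T} Y. Tsuchimoto, \emph{Endomorphisms of Weyl algebra and $p$-curvatures}, Osaka J. Math. \textbf{42} (2005).

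\end{thebibliography}

\end{document}
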